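\documentclass[letterpaper,10pt]{article}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thq}[lm]{Theorem}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thAp}{Theorem A$'$}
\newtheorem*{thB}{Theorem B}
\theoremstyle{remark}
\newtheorem{df}[lm]{Definition}
\newtheorem{que}[lm]{Question}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ent}{\mathsf{H}}

\title{Kazhdan Constants for Powers of Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every $d\geq 2$ and $\eta>0$, all large $n$ and all
$f\leq (n!)^{d-1-\eta}$, we construct $d$ generators of $\Alt(n)^f$ whose
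Kazhdan constant is bounded from below in terms of $d$ and $\eta$ only.
The exponent is best possible, since $d$ elements cannot generate this group
when $f>(n!)^{d-1}$. This answers a question of Jezernik.

We also show that $\prod_n \Alt(n)^{f(n)}$ is the profinite completion of a
finitely generated group with property $\tau$ if and only if $f(n)$ is bounded
by a power of $n!$. This settles the property $\tau$ case of a problem of
Bartholdi and Kassabov.
\end{abstract}

\section{Introduction}

Finite groups have expander Cayley graphs of bounded degree exactly when they
have generating sets of bounded size whose Kazhdan constants stay away from
zero. M.~Kassabov~\cite{K2} found such sets for the alternating groups.
It has been known since the work of P.~Hall~\cite{Hall} that very high powers
of a simple group need only a few generators. The largest $f$ for which
$\Alt(n)^f$ is generated by $d\geq2$ elements satisfies
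$\log f\sim (d-1)n\log n$. How many of these copies can be generated in an
expanding way?

L.~Bartholdi and M.~Kassabov~\cite{BK} reached $\log f\approx(\log n)^c$, for
any fixed $c$, and this is the best lower bound that we know of in the
literature. They asked for which functions $f(n)$ a single finitely generated
group with property $T$, or with property $\tau$, can map onto all the groups
$\Alt(n)^{f(n)}$.

In the opposite direction, U.~Jezernik~\cite[Theorem 1.13]{Jez} proved that a
generating $d$-tuple with spectral gap at least $\epsilon$ forces
\begin{equation}\label{jez}
\log f\leq \bigl(d-1-\epsilon/160+o(1)\bigr)\,n\log n .
\end{equation}
He asked~\cite[Question 1.12]{Jez} whether bounded degree expanders exist with
$f\geq|\Alt(n)|^{\delta}$ for some $\delta>0$.\footnote{We quote both statements
from the account in~\cite{LS}.} A.~Lubotzky and Y.~Shomroni~\cite{LS} treated
powers of simple groups of Lie type, and showed that the analogue of their
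Theorem~1.2 for alternating groups is equivalent to a positive answer.

We give a positive answer for every $\delta$, and we reach every exponent below
the threshold $d-1$ with exactly $d$ generators. The method comes from
Kassabov's estimate~\cite{K1} of the Kazhdan constant of $\SL_n(\Z)$.

Section~\ref{sec:main} states the results and outlines the proof, and
section~\ref{sec:appl} lists some consequences. Section~\ref{sec:rel} bounds a
relative Kazhdan constant for $\EL_4(R)\ltimes R^4$. Section~\ref{sec:codes}
combines this bound with error correcting codes to control a large abelian
subgroup of $\Alt(n)^f$. Section~\ref{sec:inv} contains the facts about
involutions that we need. Theorem~A is proved in section~\ref{sec:proof}, and
the last section deals with infinite products.

\section{Main Result}\label{sec:main}

Let $v$ be a vector in a unitary representation of a finite group $G$. We write
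$|g|_v=\|gv-v\|$ and say that $g$ moves $v$ by $|g|_v$. Clearly
$|gh|_v\leq|g|_v+|h|_v$ and $|g^{-1}|_v=|g|_v$. For a subgroup $H$, let $P_H$
be the average of its elements, which is the projection onto the $H$ invariant
vectors. Then
\begin{equation}\label{basic}
\|v-P_Hv\|\leq\max_{h\in H}|h|_v\leq 2\|v-P_Hv\| .
\end{equation}

\begin{df}
The Kazhdan constant $\K(G,Q)$ of a subset or tuple $Q$ in $G$ is the largest
$\kappa$ such that
$$
\kappa\,\|v-P_Gv\|\leq\max_{g\in Q}|g|_v
$$
for every vector $v$ in every unitary representation of $G$. A group with a
finite generating set $S$ has property $\tau$ if the Kazhdan constants of the
images of $S$ in its finite quotients are bounded away from zero.
\end{df}

The constant $\K(G,Q)$ is positive if and only if $Q$ generates $G$, and it does
not decrease on passing to a quotient. Our main result is the following.

\begin{thA}
For every $d\geq2$ and $0<\eta<1$ there are $\kappa>0$ and $n_0$ with the
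following property. If $n\geq n_0$ and $1\leq f\leq(n!)^{d-1-\eta}$, then
$\Alt(n)^f$ has generators $x_1,\dots,x_d$ such that
$$
\K\bigl(\Alt(n)^f,\{x_1,\dots,x_d\}\bigr)\geq\kappa .
$$
\end{thA}

If one additional generator is allowed, then all powers are covered.

\begin{thAp}
For every $d\geq 2$ there is $\kappa>0$ such that each $d$-generated group
$\Alt(n)^f$, with $n\geq5$ and $f\geq1$, has a generating $(d+1)$-tuple with
Kazhdan constant at least $\kappa$.
\end{thAp}

Both statements are sharp. By~\eqref{jez}, one can neither take $\eta=0$ in
Theorem~A nor remove the additional generator from Theorem~A$'$.

The same method handles all degrees at once.

\begin{thB}
Let $f(n)$, for $n\geq5$, be non-negative integers. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $d$ such that $f(n)\leq(n!)^d$ for all $n$.
\item[(ii)] Some finitely generated group with property $\tau$ maps onto
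$\Alt(n)^{f(n)}$ for all $n$.
\item[(iii)] The group $\prod_n\Alt(n)^{f(n)}$ is the profinite completion of a
finitely generated residually finite group with property $\tau$.
\end{enumerate}
\end{thB}

We rely on two known expansion results. The second is needed only for Theorem~B.

\begin{thq}\label{known}
{\rm(a)} \cite{K2} There are constants $\ell$ and $\kappa_0>0$ such that, for every
$n\geq5$, the group $\Alt(n)$ has a generating $\ell$-tuple with Kazhdan constant
at least $\kappa_0$.

{\rm(b)} \cite[Theorem 9.17]{EJK} Some finitely generated group with property
$\tau$ maps onto $\Alt(n)$ for all $n\geq5$.
\end{thq}

The argument in~\cite{K1} has two parts. First, a large abelian block of
$\SL_n(\Z)$ is treated as a single unit, through the spectral measure on its
dual. Elementary matrices push sets of characters into many disjoint places, and
each push changes the square root of the measure by little. Second, the whole
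group is reached through a small number of such blocks.

We follow the same plan. Our abelian block $N$ is obtained by splitting many of
the $n$ points into sets of size $16$, and translating each set, in each of the
$f$ factors, independently. Thus $N=R^4$, where $R$ is a ring of
$\F_2$-valued functions. The first part of the argument of~\cite{K1} shows that a
vector is almost $N$ invariant once it is almost invariant under the elementary
matrices over a subspace $U$ that generates $R$, whatever the dimension of $U$
may be. For the second part, a bounded number of conjugates of $N$ suffices.

The difficulty is to find $U$. An element of $N$ has only $e^{O(n)}$ possible
components, so boundedly many such elements cannot tell $(n!)^\delta$ factors
apart. We therefore index the factors by permutations, and take a generator whose
component in each factor is the indexing permutation. This generator is used only
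to conjugate diagonal elements. Such conjugates read the binary table of the
permutation at one place per point. We choose the permutations so that their
tables lie in one coset of a good linear code. Then a random conjugate detects any
given character of $U$ with probability bounded from below, and the
restriction to a coset costs only a small power of $n!$.

\section{Applications}\label{sec:appl}

\subsection{Spectral gap of the Cayley graph}
The quadratic form of the normalized Laplacian of a $d$-tuple is
$\frac1{2d}\sum_i|x_i|_v^2$. Hence the Cayley graphs in Theorem~A have spectral
gap at least $\kappa^2/2d$. In particular, the groups $\Alt(n)^f$ with
$f\leq(n!)^{0.99}$ have $4$-regular expander Cayley graphs for all large $n$.

\subsection{Words with prescribed values}
Expanders have logarithmic diameter. So for large $n$ there are
$f=\lfloor(n!)^{0.99}\rfloor$ pairs in $\Alt(n)$ on which any $f$ prescribed even
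permutations are the values of a single word of length $O(fn\log n)$. By counting,
this length is optimal up to a constant.

\subsection{Subgroup growth}
Theorem~B gives, for each $d$, a group with property $\tau$ that has at least
$(n!)^d$ subgroups of index $n$ for every $n\geq5$, namely the point stabilizers
in the different factors. Thus a group with property $\tau$ can have the same
subgroup growth type as a free group.

\subsection{Representation growth}
The same group has at least $(n!)^d$ irreducible representations of dimension
$n-1$ with finite image. For expanding families of monomial groups,
R.~Meshulam and A.~Wigderson~\cite{MW} bound the number of irreducible
representations exponentially in the dimension. No such bound holds for general
finite groups.

\section{Relative Kazhdan constant for $\EL_4(R)\ltimes R^4$}\label{sec:rel}

Let $R$ be a finite commutative $\F_2$-algebra. The elementary matrix $e_{ij}(u)$
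adds $u$ times the $j$-th coordinate to the $i$-th one. The proof below uses the
disjoint sets and the square root estimate of~\cite[Sections 4 and 5]{K1}, a
method that goes back to Burger~\cite{Bu}. The filtration by depth is taken from
Shalom~\cite{Sh} and Kassabov~\cite{K3}. What matters to us is that the constant
does not depend on $\dim U$. A bound of this kind can also be extracted from the
angle criterion of Ershov and Jaikin-Zapirain~\cite{EJ}.

\begin{thq}\label{rel}
Let $U\subset R$ be a subspace that contains $1$ and generates $R$ as a ring. Let
$v$ be a vector in a unitary representation of $\EL_4(R)\ltimes R^4$. Suppose that
the four standard basis vectors of $R^4$, and all $e_{ij}(u)$ with $u\in U$, move
$v$ by at most $\alpha$. Then
$$
\|v-P_{R^4}v\|\leq32\alpha .
$$
\end{thq}

\begin{proof}
We identify the characters of $R^4$ with quadruples
$\chi=(\chi_1,\dots,\chi_4)$ of linear functionals $R\to\F_2$. For a set $A$ of
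characters, let $P(A)$ be the corresponding spectral projection and put
$\mu(A)=\|P(A)v\|^2$. For $g\in\EL_4(R)$ we have $P(A\circ g)=g^{-1}P(A)g$, and
therefore
\begin{equation}\label{sqrt}
\bigl|\sqrt{\mu(A\circ g)}-\sqrt{\mu(A)}\bigr|\leq|g|_v .
\end{equation}

Let $U^0=\F_2\cdot1$, and let $U^l$ be the span of the products of $l$ elements of
$U$. These subspaces increase to $R$. The depth of a functional is the least $l$
such that it does not vanish on $U^l$. The zero functional has infinite depth.
The depth of $\chi$ is the least depth of its components. We use the sets
$$
\begin{array}{l}
E_0=\{\chi\mid\chi\mbox{ has depth }0\},\\
E=\{\chi\neq0\mid\chi\mbox{ has positive depth}\},\\
F_i=\{\chi\mid\chi_i\mbox{ has smaller depth than each other component}\}.
\end{array}
$$
The four sets $F_i$ are disjoint subsets of $E_0\cup E$.

\begin{lm}
For each $i$ we have
$\frac12\mu(E\setminus F_i)\leq\bigl(\sqrt{\mu(F_i)}+3\alpha\bigr)^2$.
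\end{lm}
\begin{proof}
Choose $u_j\in U$, for $j\neq i$, uniformly and independently, and put
$g=\prod_{j\neq i}e_{ji}(u_j)$. Then $|g|_v\leq3\alpha$. The character
$\chi\circ g$ differs from $\chi$ only in the $i$-th component, to which the
functional $\psi(x)=\sum_{j\neq i}\chi_j(u_jx)$ is added.

Let $\chi\in E\setminus F_i$ have depth $l\geq1$. Then some $\chi_j$ with
$j\neq i$ has depth $l$. Since $U^l$ is spanned by $U\cdot U^{l-1}$, the linear map
sending $(u_j)$ to the restriction of $\psi$ to $U^{l-1}$ is not zero. So $\psi$ is
non-zero on $U^{l-1}$ with probability at least $1/2$. All components of $\chi$
vanish on $U^{l-1}$, hence in this case $\chi\circ g\in F_i$.

Thus the expected measure of $A_g=\{\chi\in E\setminus F_i\mid\chi\circ g\in F_i\}$
is at least $\frac12\mu(E\setminus F_i)$. On the other hand, \eqref{sqrt} gives
$\sqrt{\mu(A_g)}\leq\sqrt{\mu(F_i)}+3\alpha$ for every $g$.
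\end{proof}

We add these four inequalities. Each character in $E$ lies outside at least three
of the $F_i$, so the triangle inequality in $\mathbb{R}^4$ gives
$$
\sqrt{\tfrac32\,\mu(E)}\leq\Bigl(\sum_i\mu(F_i)\Bigr)^{1/2}+6\alpha
\leq\sqrt{\mu(E)}+\sqrt{\mu(E_0)}+6\alpha .
$$
The $i$-th basis vector moves $v$ by exactly $2\mu(\{\chi_i(1)\neq0\})^{1/2}$, which
implies $\mu(E_0)\leq\alpha^2$. It follows that
$\sqrt{\mu(E)}\leq7\alpha/(\sqrt{3/2}-1)\leq31.2\,\alpha$. Therefore
$\|v-P_{R^4}v\|^2=\mu(E_0)+\mu(E)\leq(32\alpha)^2$.
\end{proof}

\section{Coded sets of permutations}\label{sec:codes}

Let $Y=\Z/m\Z$ with $m\geq2$, and let $s=\lceil\log_2m\rceil$. The binary digits of
the numbers $0,\dots,m-1$ are $s$ functions $Y\to\F_2$. Their span $V$ separates
the points of $Y$. We write $\ent$ for the binary entropy function.

\begin{df}
Let $0<\delta<1/2$. A set $X\subset\Sym(Y)$ is $\delta$-coded if there is a
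subspace $\cC\subset\F_2^Y$ such that
\begin{itemize}
\item every non-zero element of $\cC$ is non-zero at $\delta m$ or more points;
\item $\phi\circ g+\phi\circ g'\in\cC$ for all $\phi\in V$ and $g,g'\in X$.
\end{itemize}
\end{df}

\begin{lm}\label{code}
Every set $X'\subset\Sym(Y)$ has a $\delta$-coded subset with at least
$2^{-\ent(\delta)ms}|X'|$ elements.
\end{lm}
\begin{proof}
This is the Gilbert--Varshamov argument. Take $\cC$ maximal subject to the first
condition. Then each coset of $\cC$ contains a function with fewer than $\delta m$
non-zero values, so there are at most $2^{\ent(\delta)m}$ cosets. Assign to
$g\in X'$ the $s$ cosets $\phi\circ g+\cC$, where $\phi$ runs through the digits.
The largest fiber of this map is the required subset.
\end{proof}

\begin{df}
Let $k$ and $c$ be positive integers. A $(k,c,\delta)$-system consists of a finite
set $\cN$ of integers and, for each $n\in\cN$, of
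\begin{itemize}
\item an integer $m_n\geq2$ with $16m_n\leq n\leq16cm_n$;
\item an identification of a subset of $\{1,\dots,n\}$ with $Y_n\times\F_2^4$, where
$Y_n=\Z/m_n\Z$;
\item a $\delta$-coded set $X_n\subset\Sym(Y_n)$ and a non-empty set
$\Omega_n\subset X_n^k$.
\end{itemize}
\end{df}

To a system we attach the group
$$
G=\prod_{n\in\cN}\Alt(n)^{\Omega_n}.
$$
The diagonal subgroup $D\cong\prod_{n\in\cN}\Alt(n)$ consists of the elements whose
component at $(n,\omega)$ does not depend on $\omega$. We call
$g_1,\dots,g_k\in G$ \emph{adapted} if the component of $g_t$ at $(n,\omega)$ acts on
$Y_n\times\F_2^4$ by
$$
(y,z)\mapsto(\omega_t(y),z),\qquad\mbox{where }\omega=(\omega_1,\dots,\omega_k).
$$
Nothing is required on the remaining points.

Let $R$ be the ring of all $\F_2$-valued functions on the set of triples
$(n,\omega,y)$ with $n\in\cN$, $\omega\in\Omega_n$ and $y\in Y_n$. An element of
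$\EL_4(R)\ltimes R^4$ can be evaluated at each triple, giving an affine map of
$\F_2^4$. We let this map act on $\{y\}\times\F_2^4$ in the factor $(n,\omega)$, and
we fix all points outside $Y_n\times\F_2^4$. Elementary matrices and non-zero
translations act on $\F_2^4$ as products of $4$ and $8$ transpositions. So we obtain
an embedding of $\EL_4(R)\ltimes R^4$ in $G$. Denote the image of $R^4$ by $N$.

The use of codes to control an abelian subgroup goes back to Alon, Lubotzky and
Wigderson~\cite{ALW}. Rings of functions acting fiber by fiber appear in~\cite{K2}.

\begin{thq}\label{block}
Let $g_1,\dots,g_k$ be adapted, and let $v$ be a vector in a unitary representation
of $G$. If each $g_t$ and each element of $D$ moves $v$ by at most $\epsilon$, then
$$
\|v-P_Nv\|\leq800\,k\,\epsilon/\sqrt\delta .
$$
\end{thq}

\begin{proof}
Let $R_0\subset R$ consist of the functions that do not depend on $\omega$. The
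matrices $e_{ij}(r)$ with $r\in R_0$ lie in $D$, and so do the basis vectors of
$R^4$. For each $n$, let $V_n$ be the span of the digits on $Y_n$, let $\cC_n$ be
the code of $X_n$, and fix $\xi_n\in X_n$.

Fix $t\leq k$. For $\phi\in V_n$ and $\omega\in\Omega_n$ put
$$
w_{\phi,\omega}=\phi\circ\omega_t+\phi\circ\xi_n\in\cC_n .
$$
Given $r\in R_0$, and $\phi_n\in V_n$ and $h_n\in Y_n$ for all $n\in\cN$, we define a
\emph{test function} $u\in R$ by
$$
u(n,\omega,y)=r(n,y)\,w_{\phi_n,\omega}(y+h_n).
$$
Let $U_t$ be the span of these functions. A random test function is obtained by
choosing $r$, all $\phi_n$ and all $h_n$ uniformly and independently.

\begin{lm}\label{short}
If $u$ is a test function and $i\neq j$, then $|e_{ij}(u)|_v\leq12\epsilon$.
\end{lm}
\begin{proof}
Write $u=rw$, where $w(n,\omega,y)=w_{\phi_n,\omega}(y+h_n)$. Let $\rho\in D$ act by
$(y,z)\mapsto(y+h_n,z)$ and fix the other points. It is even because it consists of
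$16$ copies of one permutation. Define $r',r''\in R_0$ by $r'(n,y)=\phi_n(y)$ and
$r''(n,y)=\phi_n(\xi_n(y+h_n))$. For $l\notin\{i,j\}$ we have
$$
e_{lj}(w)=\rho^{-1}\cdot g_t^{-1}\cdot e_{lj}(r')\cdot g_t\cdot
\bigl(\rho\,e_{lj}(r'')\bigr).
$$
Each of the five factors moves $v$ by at most $\epsilon$. The bound follows from
$e_{ij}(u)=[e_{il}(r),e_{lj}(w)]$.
\end{proof}

\begin{lm}\label{detect}
A non-zero linear functional on $U_t$ takes the value $1$ on a random test function
with probability at least $\delta/4$.
\end{lm}
\begin{proof}
Extend the functional to $R$ and write it as
$u\mapsto\sum\chi(n,\omega,y)u(n,\omega,y)$. Put
$$
W_{n,y,\phi}=\sum_{\omega\in\Omega_n}\chi(n,\omega,y)\,w_{\phi,\omega}.
$$
This is an element of $\cC_n$ which depends linearly on $\phi\in V_n$. The value of
the functional on a test function is
$$
\sum_{n,y}r(n,y)\,W_{n,y,\phi_n}(y+h_n).
$$
Since the functional is non-zero, there are $n$ and $y$ for which
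$\phi\mapsto W_{n,y,\phi}$ is not the zero map. Then $W_{n,y,\phi_n}\neq0$ with
probability at least $1/2$. Given this, its value at the uniformly distributed point
$y+h_n$ is $1$ with probability at least $\delta$. Given this in turn, the sum equals
$1$ for half of the choices of $r$.
\end{proof}

Decompose $v=\sum_\chi v_\chi$ according to the characters of the abelian group
$A=e_{ij}(U_t)$. For a random test function $u$ the two lemmas give
$$
(12\epsilon)^2\geq\mathbb{E}\,|e_{ij}(u)|_v^2
=4\sum_\chi\Pr[\chi\mbox{ is non-trivial on }u]\,\|v_\chi\|^2
\geq\delta\,\|v-P_Av\|^2 .
$$
By~\eqref{basic}, every element of $A$ moves $v$ by at most $24\epsilon/\sqrt\delta$.
Now put $U=R_0+U_1+\dots+U_k$. Every $e_{ij}(u)$ with $u\in U$ moves $v$ by at most
$\alpha=25k\epsilon/\sqrt\delta$.

It remains to check that $U$ generates $R$. Triples with different $(n,y)$ are
separated by $R_0$. If $\omega\neq\omega'$ lie in $\Omega_n$, then
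$\phi(\omega_t(y'))\neq\phi(\omega'_t(y'))$ for some $t$, $y'$ and $\phi\in V_n$. A
test function with $r=1$, $\phi_n=\phi$ and $h_n=y'-y$ then separates $(n,\omega,y)$
from $(n,\omega',y)$. A subring of $R$ that contains $1$ and separates points is
equal to $R$. Theorem~\ref{rel} now gives $\|v-P_Nv\|\leq32\alpha$.
\end{proof}

\section{Products of involutions}\label{sec:inv}

In this section the identity counts as an involution. The first lemma is elementary
and well known.

\begin{lm}\label{cover}
Let $n\geq5$.

{\rm(a)} Every element of $\Alt(n)$ is a product of four even involutions, and every
even involution is the commutator of two involutions in $\Sym(n)$.

{\rm(b)} Let $\sigma\in\Alt(n)$ be a product of $p>0$ disjoint transpositions, and
let $c\geq n/2p$ be an integer. Then every element of $\Alt(n)$ is a product of
exactly $8c$ conjugates of $\sigma$ in $\Alt(n)$.
\end{lm}
\begin{proof}
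(a) Each cycle, and hence each permutation, is a product of two involutions. For an
even permutation they have the same parity. If both are odd, we can write the
permutation as $u\,xy\,w$, where $u,w$ are even involutions and $x,y$ are
transpositions. Either $xy$ is an even involution, or it is a $3$-cycle and equals
$(xz)(zy)$ for a transposition $z$ disjoint from $x$ and $y$. For the second claim,
split an even involution into double transpositions and use
$(12)(34)=[(12),(13)(24)]$ on each.

(b) An even involution has at most $cp$ transpositions and $p$ is even. So it is a
product of $c$ even involutions, each with some number $p'\leq p$ of transpositions.
By the identity $(12)(34)=(13)(24)\cdot(14)(23)$, each of these is a product of two
involutions with $p'$ transpositions on the same support. Append to both the same
$p-p'$ transpositions on other points. Both become conjugate to $\sigma$ in
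$\Sym(n)$, and also in $\Alt(n)$ because $\sigma$ commutes with a transposition. Now
apply (a).
\end{proof}

To obtain the exact exponent in Theorem~A, we must fit the generators from
Theorem~\ref{known}(a) into one permutation and a small part of a second one. We
store them at sparse positions and recover them by commutators, as in the embedding
theorem of B.~H. and H.~Neumann~\cite{NN}. Expanding pairs for special values of $n$
were constructed by Caprace and Kassabov~\cite{CK}.

\begin{thq}\label{pair}
For every $\theta>0$ there is $\kappa_\theta>0$ such that, for all large $n$, the group
$\Alt(n)$ has generators $a,b$ with $\K(\Alt(n),\{a,b\})\geq\kappa_\theta$, where $b$ is
an involution moving at most $\theta n$ points.
\end{thq}
\begin{proof}
Put $r=8\ell+1$ and fix an integer $M\geq2^{r+1}$ with $2r/M\leq\theta$. Let $h$ be the
largest multiple of $4$ not exceeding $n/M$. For large $n$ we have $h\geq n/2M$.
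Identify the points with $\Z/n\Z$, let $W=[0,2h)$, and let $a$ be the translation by
$h$. It is even because it is a square.

Take the generating $\ell$-tuple of $\Alt(W)$ from Theorem~\ref{known}(a). By
Lemma~\ref{cover}(a) there are involutions $z_1,\dots,z_{8\ell}\in\Sym(W)$ such that each
of these generators is a product of four of the commutators $[z_{2i-1},z_{2i}]$. Let
$z_r$ be the identity or a transposition of $W$, chosen so that $z_1\cdots z_r$ is even.
Define
$$
b=\prod_{j=1}^r a^{2^j}z_ja^{-2^j}.
$$
The factors have disjoint supports. So $b$ is an even involution which moves at most
$2rh\leq\theta n$ points.

The conjugate $b_i=a^{-2^i}ba^{2^i}$ acts as a translate of $z_j$ on
$W+(2^j-2^i)h$, for $j=1,\dots,r$, and fixes all other points. The sets $W+eh$, with
$e$ even and $|e|<2^r$, are pairwise disjoint because $2^{r+1}h\leq n$. For
$i\neq i'$, the equation $2^j-2^i=2^{j'}-2^{i'}$ holds only when both sides vanish.
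Therefore $[b_i,b_{i'}]=[z_i,z_{i'}]$.

Suppose that $a$ and $b$ move $v$ by at most $\epsilon$. In what follows the implied
constants depend only on $\theta$. The $\ell$ generators of $\Alt(W)$ are words of
bounded length in $a$ and $b$. By Theorem~\ref{known}(a) and~\eqref{basic}, all of
$\Alt(W)$ moves $v$ by $O(\epsilon)$. Let $J<2M$ be the largest integer with
$(J+1)h<n$, and put $W_j=[jh,(j+2)h)\cap[0,n)$ for $0\leq j\leq J$. Since
$\Alt(W_j)\subset a^j\Alt(W)a^{-j}$, these groups also move $v$ by $O(\epsilon)$.

Any set of at most $h$ points in $[0,(j+2)h)$ can be carried into $[0,(j+1)h)$ by an
element of $\Alt(W_j)$. Here the parity can be corrected by a transposition inside
$[jh,(j+1)h)$. Using this for $j=J,\dots,1$, we conjugate any even permutation that
moves at most $h$ points into $\Alt(W)$. So such a permutation moves $v$ by
$O(\epsilon)$. By Lemma~\ref{cover}(b) with $p=h/2$, every element of $\Alt(n)$ is a
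product of $16M$ such permutations. The theorem follows from~\eqref{basic}.
\end{proof}

\section{Kazhdan constants for $\Alt(n)^f$}\label{sec:proof}

The group $G$ of a system is in general too large to be a product of boundedly many
conjugates of $N$. We replace bounded generation by the following standard observation
about tensor products.

\begin{lm}\label{tensor}
Let $G=\prod_zG_z$ be a finite product of finite groups, and let
$K_i=\prod_zK_{i,z}$, for $i=1,\dots,q$, be subgroups with $K_{i,z}\subset G_z$. If
$\K(G_z,\bigcup_iK_{i,z})\geq\kappa$ for every $z$, then
$$
\K\Bigl(G,\bigcup_iK_i\Bigr)\geq\frac{\kappa^2}{8q^2}.
$$
\end{lm}
\begin{proof}
Let $w_0$ be a unit vector in a non-trivial irreducible representation of $G_z$, and
put $w_i=P_{K_{i,z}}w_{i-1}$. Then
$$
\sum_i\|w_i-w_{i-1}\|^2=1-\|w_q\|^2=:\lambda ,
$$
so $\|w_0-w_i\|\leq\sqrt{q\lambda}$. As $w_i$ is fixed by $K_{i,z}$, we get
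$\kappa\leq2\sqrt{q\lambda}$. Thus $T_z=P_{K_{q,z}}\cdots P_{K_{1,z}}$ has norm at most
$1-\kappa^2/8q$ in this representation.

An irreducible representation of $G$ is a tensor product of irreducible
representations of the factors, and $T=P_{K_q}\cdots P_{K_1}$ acts on it as the tensor
product of the contractions $T_z$. Hence $\|T\|\leq1-\kappa^2/8q$ on the complement of
the invariant vectors in any representation of $G$. It follows that
$$
\frac{\kappa^2}{8q}\|v-P_Gv\|\leq\|v-Tv\|\leq\sum_i\|v-P_{K_i}v\| ,
$$
and we conclude by~\eqref{basic}.
\end{proof}

\begin{thq}\label{core}
Let $G$ be the group of a $(k,c,\delta)$-system, and let $g_1,\dots,g_k$ be adapted.
Then $\K(G,D\cup\{g_1,\dots,g_k\})$ is bounded from below by a positive constant that
depends only on $k$, $c$ and $\delta$.
\end{thq}
\begin{proof}
The group $N$ is the product, over all $(n,\omega)$, of subgroups
$N_n\cong(\F_2^4)^{Y_n}$ of $\Alt(n)$. Each $N_n$ contains a product of $8m_n$ disjoint
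transpositions. By Lemma~\ref{cover}(b), each of the $\ell$ generators of $\Alt(n)$ from
Theorem~\ref{known}(a) is a product of $8c$ conjugates of this element. So there are
$q=8c\ell$ conjugates of $N_n$ whose union has Kazhdan constant at least $\kappa_0/8c$
in $\Alt(n)$. Collecting the conjugating elements over all $n$, we get
$h_1,\dots,h_q\in D$ such that Lemma~\ref{tensor} applies to the groups
$K_i=h_iNh_i^{-1}$, with $\kappa=\kappa_0/8c$.

Suppose that $D$ and all $g_t$ move $v$ by at most $\epsilon$. By Theorem~\ref{block}
and~\eqref{basic}, each element of each $K_i$ moves $v$ by at most
$1602k\epsilon/\sqrt\delta$. Therefore
$$
\|v-P_Gv\|\leq\frac{8q^2}{\kappa^2}\cdot\frac{1602\,k}{\sqrt\delta}\,\epsilon .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix an odd integer $B\geq19$ with $(d-1)(1-2/B)^2>d-1-\eta$, and fix $\delta$ with
$\ent(\delta)=1/B$. Put $k=(d-1)(B-2)$. All implied constants below depend only on $d$
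and $\eta$. Let $m$ be the largest multiple of $2B$ not exceeding $n/B$, and let
$Y=\Z/m\Z$. For large $n$ we have $m\geq n/2B$.

\medskip
\emph{The factors.} The number of permutations of $Y$ with all cycles of length $B$ is
$m!/\bigl(B^{m/B}(m/B)!\bigr)$. Its logarithm is $(1-1/B)m\log m+O(m)$. By
Lemma~\ref{code}, there is a $\delta$-coded set $X$ of such permutations with
$\log|X|\geq(1-2/B)m\log m-O(m)$. Hence
$$
\log|X^k|\geq(d-1)(1-2/B)^2\,n\log n-O(n).
$$
For large $n$ this exceeds $(d-1-\eta)\log n!$, so we can choose $\Omega\subset X^k$ with
exactly $f$ elements. We index the $k$ coordinates of $\omega\in\Omega$ by the pairs
$(i,j)$ with $2\leq i\leq d$ and $1\leq j\leq B-2$.

\medskip
\emph{The generators.} Take $a$ and $b$ from Theorem~\ref{pair} with $\theta=1/2B$, and
regard them as elements of the diagonal subgroup $D$ of $G=\Alt(n)^\Omega$. Choose
disjoint copies $Y^1,\dots,Y^B$ of $Y$ in $\{1,\dots,n\}$ so that $Y^B$ contains the
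support of $b$. Identifying $Y^1\cup\dots\cup Y^{16}$ with $Y\times\F_2^4$, we obtain a
$(k,B,\delta)$-system with $\cN=\{n\}$.

For $2\leq i\leq d$, define $\gamma_i$ as follows. Its component at $\omega$ acts as
$\omega_{(i,j)}$ on $Y^j$, for $1\leq j\leq B-2$, and fixes all other points. We have
$\gamma_i^B=1$ with $B$ odd, so $\gamma_i\in G$. Put
$$
x_1=a,\qquad x_2=b\gamma_2,\qquad x_i=\gamma_i\quad(3\leq i\leq d).
$$

\medskip
\emph{The estimate.} Suppose that all $x_i$ move $v$ by at most $\epsilon$. The elements
$b$ and $\gamma_2$ have disjoint supports, so $x_2^B=b$. By Theorem~\ref{pair}
and~\eqref{basic}, all of $D$ moves $v$ by $O(\epsilon)$. The same is then true for each
$\gamma_i$.

Since $m$ is even, every permutation of the copies $Y^j$ defines an element of $D$. Fix
$(i,j)$, and let $\sigma\in D$ exchange $Y^j$ and $Y^{B-1}$. The component of
$\gamma_i\sigma\gamma_i^{-1}\sigma$ at $\omega$ acts as $\omega_{(i,j)}$ on $Y^j$ and as
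its inverse on $Y^{B-1}$, and fixes all other points. Conjugating by permutations of
$Y^1,\dots,Y^{B-2}$, we can replace $Y^j$ by any one of $Y^1,\dots,Y^{16}$. The product
$g_{(i,j)}$ of these $16$ conjugates acts as $\omega_{(i,j)}$ on each of
$Y^1,\dots,Y^{16}$. Thus the $k$ elements $g_{(i,j)}$ are adapted, and they move $v$ by
$O(\epsilon)$.

Theorem~\ref{core} now gives $\|v-P_Gv\|=O(\epsilon)$. This is the required bound on the
Kazhdan constant, and it also shows that $x_1,\dots,x_d$ generate $G$.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
The $f$ projections of a generating $d$-tuple of $\Alt(n)^f$ are generating tuples of
$\Alt(n)$ in distinct orbits of its automorphism group, and these orbits are free. Hence
$f\leq|\Alt(n)|^{d-1}$. For large $n$ we apply Theorem~A with $d+1$ generators and
$\eta=1/2$. Only finitely many groups remain, and each has a generating $d$-tuple.
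\end{proof}

\section{Generalization to infinite products}

Theorem~\ref{core} allows any finite set of degrees, and this yields uniform expansion in
an infinite product. To deduce property $\tau$ we must also exclude unwanted finite
quotients. For this we adapt the gluing of frames due to Kassabov and Nikolov~\cite{KN}.

A group with generators $q_1,\dots,q_r$ is called LEF if, for every $L$, some finite group
has $r$ elements that satisfy exactly the same relations of length at most $L$. We use one
more known result: \emph{there is an infinite finitely generated simple LEF group $Q$ with
an element of order $2$.} An example is the commutator subgroup of the topological full
group of an infinite minimal subshift. It is simple and finitely generated by
Matui~\cite[Theorems 4.9 and 5.4]{Ma}, and LEF by Grigorchuk and Medynets~\cite{GM}. It
contains $\Alt(5)$, which permutes five disjoint translates of a clopen set.

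\begin{proof}[Proof of Theorem B]
Clearly (iii) implies (ii). A $d$-generated group has at most $(n!)^d$ homomorphisms to
$\Alt(n)$, so (ii) implies (i). Assume (i), with $d$ a positive integer. Let
$\Pi=\prod_n\Alt(n)^{f(n)}$, and let $\Sigma\subset\Pi$ be the direct sum of the simple
factors.

\begin{lm}
There is a finite set $S\subset\Pi$ whose images in the finite subproducts of $\Pi$ have
Kazhdan constants bounded away from zero.
\end{lm}
\begin{proof}
Put $m_n=\lfloor n/16\rfloor$ and fix $\delta$ with $\ent(\delta)=1/2$. Lemma~\ref{code},
applied to $\Sym(Y_n)$, gives a $\delta$-coded set $X_n$ with
$\log|X_n|\geq\frac1{32}n\log n-O(n)$. So $|X_n|\geq(n!)^{1/40}$ for all $n\geq n_1$, where
$n_1\geq32$ is a constant. Put $k=40d$. For each $n\geq n_1$ with $f(n)>0$, choose
$\Omega_n\subset X_n^k$ of size $f(n)$. Any finite set of these degrees gives a
$(k,2,\delta)$-system.

Let $S$ consist of the following elements.
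\begin{itemize}
\item All elements of the finite group $\prod_{n<n_1}\Alt(n)^{f(n)}$.
\item The elements $g_1,\dots,g_k$, where the component of $g_t$ at $(n,\omega)$ acts by
$(y,z)\mapsto(\omega_t(y),z)$ and fixes all other points.
\item The images of a finite generating set of the group from Theorem~\ref{known}(b) in the
diagonal subgroup of $\prod_{n\geq n_1}\Alt(n)^{f(n)}$.
\end{itemize}
The group from Theorem~\ref{known}(b) maps onto every finite product of distinct simple
alternating groups. So the elements of the last kind have uniformly positive Kazhdan
constant in the group $D$ of each of our systems. The lemma follows from~\eqref{basic} and
Theorem~\ref{core}.
\end{proof}

\begin{lm}
The set $S$ lies in a finitely generated subgroup $\Gamma\subset\Pi$ such that
$\Gamma/(\Gamma\cap\Sigma)$ has no non-trivial finite quotient.
\end{lm}
\begin{proof}
Choose generators $q_1,\dots,q_r$ of $Q$, with $q_1$ of order $2$. For $L\geq2$, let $H_L$
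be a finite group with marked elements as in the definition of LEF. Choose
$L(n)\to\infty$ so slowly that $|H_{L(n)}|\leq n/8$ for all large $n$. For such $n$, let
$H_{L(n)}$ act on $n$ points with the largest possible even number of regular orbits,
fixing the remaining points. It acts by even permutations, and the element corresponding to
$q_1$ is a product of at least $n/4$ disjoint transpositions.

Use this action in every factor of degree $n$, and the trivial action for small $n$. We get
elements $\tilde q_1,\dots,\tilde q_r\in\Pi$ that satisfy all relations of $Q$ modulo
$\Sigma$. Let $\Lambda$ be the group they generate. By Lemma~\ref{cover}(b), every element
of $S$ is congruent modulo $\Sigma$ to a product of $16$ conjugates of $\tilde q_1$ in
$\Pi$. Let $\Gamma$ be generated by $S$ and the corresponding $16|S|$ conjugates of
$\Lambda$. Then $\Gamma/(\Gamma\cap\Sigma)$ is generated by homomorphic images of $Q$, and
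$Q$ has no non-trivial finite quotient.
\end{proof}

The group $\Gamma$ is residually finite, and it is dense in $\Pi$ because it contains $S$. By
density, a subgroup of $\Sigma$ that is normalized by $\Gamma$ is normal in $\Sigma$, and so
it is a direct sum of simple factors.

Let $K$ be a normal subgroup of finite index in $\Gamma$. Both $\Gamma\cap\Sigma$ and
$K\cap\Sigma$ are direct sums of simple factors. Let $F$ be the product of the finitely many
factors that lie in the first and not in the second. By the last lemma,
$\Gamma=K(\Gamma\cap\Sigma)=KF$, and $K\cap F=1$. So $K$ centralizes $F$. Since $F$ has trivial
center, $K$ is the kernel of the projection $\Gamma\to F$.

Thus the finite quotients of $\Gamma$ are exactly its projections to the finite subproducts of
$\Pi$. Hence $\Pi$ is the profinite completion of $\Gamma$. Any finite generating set containing
$S$ shows that $\Gamma$ has property $\tau$.
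\end{proof}

Our proof uses the finiteness of the quotients in an essential way, and it does not give
property $T$. That part of the problem from~\cite{BK} is not settled here.

\begin{que}
Is there a group with property $T$ that maps onto $\Alt(n)^{f(n)}$ for infinitely many $n$,
with $f(n)\geq(n!)^\delta$ for some fixed $\delta>0$?
\end{que}

\end{document}
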